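\documentclass[12pt,oneside]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollaryx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bR}{\mathbf R}
\newcommand{\bA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\RB}{\overline{\Omega}}
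\newcommand{\IH}{\mathit{IH}}
\newcommand{\RHom}{\mathbf R\mathcal Hom}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{sing}

\title{On $k$-rational and $k$-Du Bois singularities in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen, Venkatesh and Vo proved that normal pre-$k$-rational singularities are pre-$k$-Du Bois. We strengthen this to a statement about the individual cohomology sheaves of the Du Bois complexes. We show that $\cH^q\DB^p_X$ injects into $\cH^q\DD_X(\DB_X^{n-p})$ as soon as an explicit set of cohomology sheaves of total degree less than $p+q$ vanishes. In particular, the implication survives truncation at any total degree. When these sheaves only have finite support, we bound the length of the kernel. Examples in every bidegree show that our range of injectivity is the exact one. We also show that, for every $k\ge1$, the implication fails for $k$-forms taken alone.
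\end{abstract}

\maketitle

\section{Introduction}

A theorem of Kov\'acs \cite{Kov99} and Saito \cite{Sai00} says that rational singularities are Du Bois. Both classes have higher analogues, which are defined through the Du Bois complexes $\DB_X^p$ of an $n$-dimensional complex variety $X$ and their duals
\[\RB_X^p:=\DD_X(\DB_X^{n-p}),\qquad \DD_X(-):=\RHom(-,\omega_X^\bullet)[-n].\]
If $f\colon\tilde X\to X$ is a strong log resolution with reduced exceptional divisor $E$, then $\RB^p_X\cong\bR f_*\Omega^p_{\tilde X}(\log E)$ for $p<\codim_X(X_{\sing})$. There is a natural morphism $\DB^p_X\to\RB^p_X$, and we write
\[\psi^{p,q}\colon\cH^q\DB^p_X\longrightarrow\cH^q\RB^p_X\]
for the induced maps on cohomology sheaves.

That $k$-rational singularities are $k$-Du Bois was proved for local complete intersections and for isolated singularities in \cite{FL24a}, \cite{FL24b}, \cite{MP25}. The general statement is due to Shen, Venkatesh and Vo \cite[Theorem B]{SVV23}: if $X$ is normal and $\RB^0_X,\dots,\RB^k_X$ have no higher cohomology (the \emph{pre-$k$-rational} condition), then neither do $\DB^0_X,\dots,\DB^k_X$ (the \emph{pre-$k$-Du Bois} condition). It is now also a consequence of the injectivity theorem conjectured in \cite{PSV26} and proved by Kov\'acs \cite{Kov25}; see also \cite{CDO26}. The difference between the two conditions is studied in \cite{PP24} and \cite{DOR25}.

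These results assume the vanishing of all higher cohomology for all smaller form degrees. They give no information on a sheaf $\cH^q\DB^p_X$ with $p>0$ if, for instance, $X$ is not Du Bois. In this paper we ask which hypotheses are responsible for the vanishing of each single sheaf $\cH^q\DB_X^p$. The answer is organized by the total degree $p+q$.

\begin{definition}
Let $k\in\ZZ_{\ge0}$ and $m\in\ZZ_{\ge0}\cup\{\infty\}$.
\begin{itemize}
\item $X$ is \emph{pre-$k$-Du Bois up to degree $m$} if $\cH^b\DB_X^a=0$ whenever $a\le k$, $b>0$ and $a+b\le m$.
\item $X$ is \emph{pre-$k$-rational up to degree $m$} if $\cH^b\RB_X^a=0$ in the same range.
\end{itemize}
\end{definition}

For $m=\infty$ these are the notions of \cite{SVV23}. Our main result needs only the part of the second condition that lies on or above the diagonal. This part is indexed by
\[T_{k,m}:=\{(a,b)\in\ZZ^2 \mid 0\le a\le k,\ a\le b,\ 0<a+b\le m\}.\]

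\begin{thmx}\label{thm:main}
Let $X$ be a normal variety of dimension $n$ such that $\cH^b\RB_X^a=0$ for all $(a,b)\in T_{k,m}$. Then $\psi^{p,q}$ is
\begin{enumerate}
\item injective if $\min\{p,q-1\}\le k$ and $p+q\le m+1$;
\item bijective if $\min\{p,q\}\le k$ and $p+q\le m$.
\end{enumerate}
If $m\ge n-1$, the conditions on $p+q$ can be omitted.
\end{thmx}

\begin{corollaryx}\label{cor:main}
Let $X$ be a normal variety.
\begin{enumerate}
\item If $X$ is pre-$k$-rational up to degree $m$, then it is pre-$k$-Du Bois up to degree $m$.
\item Let $p\ge0$ and $q\ge1$. If $\cH^b\RB_X^a=0$ for $(a,b)=(p,q)$ and for all $(a,b)\in T_{\min\{p,q-1\},\,p+q-1}$, then $\cH^q\DB_X^p=0$.
\end{enumerate}
\end{corollaryx}

The case $m=\infty$ of (1) is \cite[Theorem B]{SVV23}. Note that (2) requires nothing of the forms of degree $q,\dots,p-1$. For example, $\cH^1\DB^p_X$ vanishes as soon as $\cH^1\RB_X^p=0$ and $R^if_*\cO_{\tilde X}=0$ for $0<i\le p$.

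If the hypothesis fails at only finitely many points, the implication becomes an inequality. We write $\ell_x$ for the length of the stalk at $x$.

\begin{thmx}\label{thm:length}
Let $X$ be a normal variety, and let $p\ge0$ and $q\ge1$. Assume that $\cH^b\RB^a_X$ has finite support for all $(a,b)\in T_{\min\{p,q-1\},\,p+q-1}$. Then $\ker\psi^{p,q}$ has finite support, and for every closed point $x\in X$,
\[\ell_x(\ker\psi^{p,q})\le\sum_{0\le a<\min\{p,q\}}\ell_x\big(\cH^{p+q-1-a}\RB^a_X\big).\]
\end{thmx}

This applies to every normal isolated singularity. Its Du Bois invariants $b^{p,q}=\ell_x(\cH^q\DB_X^p)$ and the numbers $r^{p,q}=\ell_x(R^qf_*\Omega^p_{\tilde X}(\log E))$ therefore satisfy
\[b^{p,q}\le r^{p,q}+\sum_{0\le a<\min\{p,q\}}r^{a,\,p+q-1-a}\qquad(q\ge1,\ p+q\le n).\]

One might hope that $\psi^{p,q}$ is always injective, or at least that $\cH^q\RB^p_X=0$ always forces $\cH^q\DB^p_X=0$. Both statements are false, and the range in Theorem \ref{thm:main}(1) cannot be enlarged by a single bidegree with $q\geq 1$.

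\begin{thmx}\label{thm:sharp}
Let $p\ge0$ and $q\ge1$, with $p+q\ge2$. There is a normal variety $X$ such that
\begin{enumerate}
\item $\cH^b\RB^a_X=0$ for all $b>0$ with $a<\min\{p,q-1\}$ or $a+b<p+q-1$;
\item $\cH^q\DB^p_X\neq0$ and $\psi^{p,q}=0$;
\item $\cH^q\RB^p_X=0$, provided that $p\neq q$.
\end{enumerate}
Consequently, for $q\ge1$, the map $\psi^{p,q}$ is injective for all normal varieties that are pre-$k$-rational up to degree $m$ if and only if $\min\{p,q-1\}\le k$ and $p+q\le m+1$.
\end{thmx}

It follows that both parameters in Corollary \ref{cor:main}(2) are optimal when $p\ne q$. For $p=q$ one question about that corollary remains open; see Remark \ref{rem:diagonal}.

Another natural strengthening of \cite[Theorem B]{SVV23} would assume only that the single complex $\RB^k_X$ has no higher cohomology, and conclude the same for $\DB_X^k$. For $k=0$ this is the theorem of Kov\'acs and Saito. It fails for every other $k$, even if only one sheaf of length one prevents $X$ from being pre-$k$-rational.

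\begin{thmx}\label{thm:column}
For every $k\ge1$ there is a normal variety $X$ of dimension $2k+1$ with the following properties. Among the sheaves $\cH^b\RB_X^a$ with $a\le k$ and $b>0$, the only nonzero one is $\cH^{k+1}\RB_X^{k-1}$, and it has length one. The sheaf $\cH^{k+1}\DB_X^k$ also has length one.
\end{thmx}

These varieties attain equality in Theorem \ref{thm:length} for $(p,q)=(k,k+1)$.

The proof of Theorem \ref{thm:main} is local. It uses no hyperplane sections, no injectivity theorem and no extension theorem for differential forms. Its case $k=q=0$, $m=\infty$ recovers the equality $\cH^0\DB^p_X=f_*\Omega^p_{\tilde X}(\log E)$ for rational singularities, known from \cite{HJ14} and \cite{KS21}. We borrow from Park and Popa \cite{PP24} the idea of applying weights and Hodge symmetry to the cone of the map from the constant Hodge module to the intersection complex. The ranges in Theorem \ref{thm:main} have the same shape as those in their Lefschetz theorem \cite[Theorem C]{PP24}. Burke \cite{Bur26} used this idea to study the vanishing of $\cH^b\RB^a_X$ for \emph{large} $a+b$, that is, the depth of the Du Bois complexes. For isolated singularities, the use of the Hodge numbers of the link appears in \cite{FL24b}.

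\medskip

\textbf{Outline of the paper.} Section \ref{sec:prelim} lists the facts that we use. Section \ref{sec:strata} relates graded de Rham complexes to the Hodge numbers of local intersection cohomology. Theorem \ref{thm:main}, Corollary \ref{cor:main} and Theorem \ref{thm:length} are proved in Section \ref{sec:main}. Section \ref{sec:isolated} contains the examples for Theorem \ref{thm:sharp} with $p\ge q$ and for Theorem \ref{thm:column}; they rest on a computation carried out in the Appendix. Section \ref{sec:cusp} contains the examples with $p<q$.

\section{Preliminaries}\label{sec:prelim}

All varieties are reduced, separated, equidimensional and of finite type over $\CC$. A \emph{strong log resolution} is a resolution $f\colon\tilde X\to X$ that is an isomorphism over the smooth locus and for which $E=f^{-1}(X_{\sing})_{\rm red}$ is a simple normal crossing divisor.

\subsection{The Du Bois complex and its dual}
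The following facts are standard. See \cite{DB81}, \cite{Ste85}, \cite{GNPP} for (1) and (2), and \cite[Proposition 2.2, Lemma 2.4]{SVV23} for (3) and (4).

\begin{proposition}\label{prop:facts}
Let $X$ be a variety of dimension $n$, and $f\colon \tilde X\to X$ a strong log resolution.
\begin{enumerate}
\item $\cH^q\DB^p_X=0$ for $p+q>n$.
\item Let $\pi\colon Y\to X$ be proper and an isomorphism outside a closed subset $Z\subset X$, and put $Z'=\pi^{-1}(Z)_{\rm red}$. There is an exact triangle
\[\DB^p_X\to\bR\pi_*\DB^p_Y\oplus\DB^p_Z\to\bR\pi_*\DB^p_{Z'}\xto{+1}.\]
\item $\RB_X^p\cong\bR f_*\Omega^p_{\tilde X}(\log E)$ for $p<\codim_X(X_{\sing})$. In particular, $\RB^0_X\cong\bR f_*\cO_{\tilde X}$.
\item If $X$ has isolated singularities, then $\cH^q\DB_X^p\cong R^qf_*\Omega^p_{\tilde X}(\log E)(-E)$ for $q>0$.
\end{enumerate}
\end{proposition}

\subsection{Mixed Hodge modules}
We refer to \cite{Sai88} and \cite{Sai90} for the theory. For $M\in D^b\MHM(X)$ we consider the coherent sheaves
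\[\cH^{p,q}(M):=\cH^{p+q}\gr^F_{-p}\DR(M).\]
The functors $\gr^F_{-p}\DR$ are exact and commute with proper direct images. They are compatible with duality:
\[\gr^F_{-p}\DR(\mathbf DM)\cong\RHom(\gr^F_p\DR(M),\omega^\bullet_X).\]
Put
\[I_X:=\mathrm{IC}^H_X[-n],\qquad D_X:=(\mathbf D\QQ_X^H)(-n)[-2n].\]
By \cite{Sai00} we have $\cH^{p,q}(\QQ_X^H)=\cH^q\DB_X^p$, and hence $\cH^{p,q}(D_X)=\cH^q\RB^p_X$. The natural morphism $\QQ_X^H\to I_X$ and its dual give
\[\QQ^H_X\longrightarrow I_X\longrightarrow D_X,\]
and the composition induces the maps $\psi^{p,q}$. For an isolated singularity, $p<n$ and $q>0$, the map $\psi^{p,q}$ is induced by the inclusion $\Omega^p_{\tilde X}(\log E)(-E)\subset\Omega^p_{\tilde X}(\log E)$. Indeed, this inclusion computes the canonical morphism $u_!\QQ^H\to u_*\QQ^H$, where $u$ is the inclusion of the smooth locus, and that morphism factors through $\QQ_X^H\to D_X$.

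For a closed point $i_x\colon\{x\}\to X$, we set $\IH^j_x:=H^j(i_x^*I_X)$. Since $I_X$ is pure of weight $0$, this is a mixed Hodge structure of weights $\le j$ \cite[4.5]{Sai90}. It vanishes for $j<0$. For $j>0$ it vanishes outside a closed subset of codimension $>j$. If $X$ is normal, then $\IH^0_x=\QQ$. Finally, $\cH^{p,q}(I_X)=0$ for $p<0$, because $I_X$ is a direct summand of $f_*\QQ^H_{\tilde X}$.

\subsection{Finite quotients}

\begin{lemma}\label{lem:quotient}
Let a finite group $G$ act on a normal affine variety $W$, with quotient $\pi\colon W\to X$. Then
\[\cH^q\DB_X^p\cong(\pi_*\cH^q\DB^p_W)^G\quad\text{and}\quad\cH^q\RB_X^p\cong(\pi_*\cH^q\RB^p_W)^G,\]
compatibly with the maps $\psi^{p,q}$.
\end{lemma}

\begin{proof}
We may assume that $X$ is irreducible. The morphism $\QQ_X^H\to(\pi_*\QQ^H_W)^G$ is an isomorphism, as one sees on stalks. By duality $D_X\cong(\pi_*D_W)^G$. Since the top Borel--Moore homology of $X$ has rank one, $\mathrm{Hom}(\QQ^H_X,D_X)$ is one-dimensional. So the invariant part of $\pi_*\QQ_W^H\to\pi_*D_W$, which is generically an isomorphism, is a nonzero multiple of $\QQ_X^H\to D_X$. Now apply $\cH^{p,q}$.
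\end{proof}

\section{Behavior along strata}\label{sec:strata}

In this section we pass from coherent sheaves to stalks, and back. The first direction uses the local Hodge--de Rham spectral sequence, whose analogue for $D_X$ is noted in \cite{Bur26}. This sequence need not degenerate, and the filtration it induces need not be the Hodge filtration. However, one filtration is contained in the other.

\begin{lemma}\label{lem:stalk}
Let $x\in X$ and $p,j\ge0$, and put $\lambda=\sum_{0\le a<p}\ell_x(\cH^{a,j-a}(I_X))$. Then
\begin{enumerate}
\item $F^p\IH^j_x$ has codimension at most $\lambda$ in $\IH^j_x\otimes\CC$;
\item the cokernel of the map $\cH^{p,j-p}(I_X)_x\to\gr^p_F\IH^j_x$ induced by $I_X\to i_{x*}i_x^*I_X$ has dimension at most $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\lambda<\infty$ and that $X$ is embedded in a smooth variety. Let $C$ be the stalk at $x$ of the analytic de Rham complex of $I_X$, with its exhaustive filtration $F^a=F_{-a}$. Then
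\[H^j(C)=\IH^j_x\otimes\CC,\qquad H^j(\gr^a_FC)=\cH^{a,j-a}(I_X)_x\otimes\cO^{\rm an}_{X,x}.\]
Let $\Phi$ be the image of $H^j(F^pC)\to H^j(C)$. Since $\gr^a_FC$ is acyclic for $a<0$, we have
\[\codim\Phi\le\dim H^j(C/F^pC)\le\lambda.\]

The filtered de Rham complex of $i_{x*}i_x^*I_X$ is filtered quasi-isomorphic to the skyscraper complex $\bigoplus_j(\IH^j_x\otimes\CC,F)[-j]$. The adjunction morphism therefore gives a morphism from $(C,F)$ to this complex in the filtered derived category, and it induces the identity on cohomology. Hence $\Phi\subset F^p\IH^j_x$, which proves (1).

The same morphism shows that the image of $H^j(\gr^p_FC)\to\gr_F^p\IH^j_x$ contains the image of $\Phi$. This map is $\cO_{X,x}^{\rm an}$-linear and its target is killed by the maximal ideal. So the algebraic stalk has the same image, which proves (2).
\end{proof}

For the opposite direction, we regard an admissible variation of mixed Hodge structure $V$ on a smooth variety $S$ as an object of $D^b\MHM(S)$ whose local system sits in degree $0$.

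\begin{lemma}\label{lem:log}
Let $h\colon S\to X$ be a locally closed embedding with $S$ smooth, and let $V$ be such a variation, with $\gr_F^aV=0$ for $a\notin[\alpha,\beta]$. Let $M$ be either $h_!V[-j]$ or $h_*V[-j]$. If $\cH^{p,q}(M)\ne0$, then
\[p\ge\alpha,\qquad q\ge j-\beta,\qquad p+q\ge j.\]
\end{lemma}

\begin{proof}
Using the weight filtration, we may assume that $V$ is pure. Extend $h$ to a proper morphism $\bar h\colon\bar S\to X$, where $\bar S$ is smooth and $\Delta=\bar S\smallsetminus S$ is a simple normal crossing divisor. By \cite[3.11]{Sai90},
\[\gr^F_{-p}\DR(M)\cong\bR\bar h_*\big[\gr^p_F\bar{\mathcal V}\to\gr^{p-1}_F\bar{\mathcal V}\otimes\Omega^1_{\bar S}(\log\Delta)\to\cdots\big],\]
with the first term in degree $j$. Here $\bar{\mathcal V}$ is the Deligne extension with residue eigenvalues in $(0,1]$ for $h_!$ and in $[0,1)$ for $h_*$, and it is filtered by subbundles. The term in degree $j+i$ vanishes unless $i\ge0$ and $\alpha\le p-i\le\beta$. It contributes to $\cH^{p,q}(M)$ only if $p+q\ge j+i$. The three inequalities follow.
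\end{proof}

Now let $X$ be normal, and set
\[K:=\Cone(\QQ^H_X\to I_X),\qquad K':=\Cone(I_X\to D_X)\cong(\mathbf DK)(-n)[1-2n].\]
Up to a shift, $K$ is the RHM-defect object of \cite{PP24}. By normality, $H^j(i_x^*K)$ is zero for $j\le0$ and equals $\IH_x^j$ for $j>0$.

Fix a stratification of $X$ by smooth connected subvarieties $h_S\colon S\to X$ along which the cohomology sheaves of $K$ are locally constant. Let $c_S$ be the codimension of $S$. For $j>0$, the groups $\IH_x^j$ with $x\in S$ form an admissible variation $V_{S,j}$. We call the pair $(S,j)$ \emph{$k$-bad} if $\gr_F^aV_{S,j}\neq0$ for some $a$ with $a\le k$ or $a\ge j-k$. A $k$-bad pair has $V_{S,j}\neq0$, and so it satisfies
\begin{equation}\label{eq:support}
0<j<c_S\le 2c_S-1-j.
\end{equation}

\begin{lemma}\label{lem:bad}
Assume that $\min\{p,q\}\le k$.
\begin{enumerate}
\item Let $u\colon U\to X$ be an open union of strata. If $\cH^{p,q}(u_!u^*K)\neq0$, then there is a $k$-bad pair $(S,j)$ with $S\subset U$ and $j\le p+q$.
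\item If $\cH^{p,q}(K')\neq0$, then there is a $k$-bad pair $(S,j)$ with $2c_S-1-j\le p+q$. In particular, $j<p+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $u_!u^*K$ is an iterated extension of the objects $h_{S!}V_{S,j}[-j]$ with $S\subset U$ and $0<j<c_S$. Taking $U=X$ and dualizing, we see that $K'$ is an iterated extension of the objects
\[h_{S*}V_{S,j}^\vee(-c_S)[-(2c_S-1-j)].\]
Suppose that $(S,j)$ is not $k$-bad. For the first object, Lemma \ref{lem:log} applies with $[\alpha,\beta]=[k+1,j-k-1]$. Its sheaf $\cH^{p,q}$ therefore vanishes unless $p,q\ge k+1$. For the second object, the lemma applies with $[\alpha,\beta]=[c_S-j+k+1,c_S-k-1]$. Its sheaf $\cH^{p,q}$ vanishes unless $p\geq k+2$ and $q\ge c_S-j+k\ge k+1$.

So only $k$-bad pairs contribute. For those, we use the third inequality of Lemma \ref{lem:log}.
\end{proof}

\section{Rational implies Du Bois in bounded degree, and corollaries}\label{sec:main}

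We first outline the proof of Theorem \ref{thm:main}.
\begin{enumerate}
\item Suppose that $\cH^{a,j-a}(I_X)=0$ for small $a$. Then $\IH^j_x$ has no small Hodge indices, by Lemma \ref{lem:stalk}.
\item Since $\IH_x^j$ has weights $\le j$, Hodge symmetry excludes large indices as well.
\item Our hypothesis concerns $D_X$ rather than $I_X$. But duality sends $\IH^j$ to total degrees strictly larger than $j$, by \eqref{eq:support}. So the difference $K'$ is controlled by induction on $j$.
\end{enumerate}

\begin{proposition}\label{prop:IH}
Let $X$ be normal, and assume that $\cH^b\RB_X^a=0$ for all $(a,b)\in T_{k,m}$. Then for all $x\in X$ and $0<j\le m$,
\[\gr^a_F\IH^j_x=0\quad\text{unless}\quad k<a<j-k.\]
Equivalently, there is no $k$-bad pair $(S,j)$ with $j\le m$.
\end{proposition}

\begin{proof}
We argue by induction on $j$. Let $0\le a\le\min\{k,j/2\}$. By the induction hypothesis and Lemma \ref{lem:bad}(2), we have $\cH^{a,j-a-1}(K')=0$. So $\cH^{a,j-a}(I_X)$ injects into $\cH^{j-a}\RB^a_X$, which vanishes because $(a,j-a)\in T_{k,m}$. Lemma \ref{lem:stalk}(1) now gives
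\[\gr^a_F\IH^j_x=0\quad\text{for all }a\le\min\{k,j/2\}.\]

Suppose that the Hodge number $h^{a,a'}=h^{a',a}$ of $\IH^j_x$ is nonzero, with $a\le a'$. Since $a+a'\le j$, we have $a\le j/2$. Hence $a>k$, and then $a'\le j-a<j-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:IH} and Lemma \ref{lem:bad},
\[\cH^{p,q}(K)=\cH^{p,q}(K')=0\quad\text{if }\min\{p,q\}\le k\text{ and }p+q\le m.\]
If $m\ge n-1$, there are no $k$-bad pairs at all by \eqref{eq:support}, so the condition on $p+q$ is not needed. The map $\psi^{p,q}$ is the composition of the middle arrows of the exact sequences
\begin{gather}
\cH^{p,q-1}(K)\to\cH^q\DB^p_X\to\cH^{p,q}(I_X)\to\cH^{p,q}(K),\label{eq:les1}\\
\cH^{p,q-1}(K')\to\cH^{p,q}(I_X)\to\cH^q\RB^p_X\to\cH^{p,q}(K').\label{eq:les2}
\end{gather}
All the assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
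Part (1) follows from Theorem \ref{thm:main}(2). Part (2) follows from Theorem \ref{thm:main}(1) with $k=\min\{p,q-1\}$ and $m=p+q-1$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} also gives $\cH^0\DB_X^p\cong\cH^0\RB^p_X$ for $p\le m$. So Corollary \ref{cor:main}(1) holds for the strict notions of \cite{SVV23} as well, in which one requires in addition that $\Omega^p_X$ map isomorphically to $\cH^0$ for $p\le\min\{k,m\}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Put $k=\min\{p,q-1\}$ and $m=p+q-1$. If $m=0$, then $\psi^{p,q}$ is injective by Theorem \ref{thm:main}. If $m\ge n$, then $\cH^q\DB_X^p=0$ by Proposition \ref{prop:facts}(1). So we may assume that $0<m<n$.

Let $\Sigma$ be the union of the supports of the sheaves in the hypothesis, and let $u\colon X\smallsetminus\Sigma\to X$ be the inclusion. Choose the stratification so that the points of $\Sigma$ are strata. By Proposition \ref{prop:IH} for $X\smallsetminus\Sigma$, every $k$-bad pair $(S,j)$ with $j\le m$ has $S\subset\Sigma$.

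\medskip
\noindent\textbf{Step 1.} We replace $D_X$ by $I_X$.

A $k$-bad pair with $S\subset\Sigma$ has $2c_S-1-j\ge n>m$. By Lemma \ref{lem:bad}(2), it follows that $\cH^{a,b}(K')=0$ whenever $\min\{a,b\}\le k$ and $a+b\le m$. Then \eqref{eq:les2} shows that $\cH^{p,q}(I_X)\to\cH^q\RB^p_X$ is injective, and that
\begin{equation}\label{eq:same}
\cH^{a,m-a}(I_X)\cong\cH^{m-a}\RB_X^a\quad\text{for }a\le k.
\end{equation}
Extending \eqref{eq:les1} to the left, we obtain
\[\ker\psi^{p,q}\cong\coker\big(\cH^{p,q-1}(I_X)\to\cH^{p,q-1}(K)\big).\]

\medskip
\noindent\textbf{Step 2.} We pass to stalks.

By Lemma \ref{lem:bad}(1), we have $\cH^{p,q-1}(u_!u^*K)=0$. So $\cH^{p,q-1}(K)$ injects into $\bigoplus_{x\in\Sigma}\gr_F^p\IH^m_x$. Hence $\ker\psi^{p,q}$ is supported on $\Sigma$, and its stalk at $x\in\Sigma$ injects into
\[L_x:=\coker\big(\cH^{p,q-1}(I_X)_x\to\gr^p_F\IH^m_x\big).\]

\medskip
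\noindent\textbf{Step 3.} We bound $\dim L_x$.

Note that $a<\min\{p,q\}$ implies $a\le k$, so that \eqref{eq:same} applies to every term of the sum in the theorem. If $p\le q$, the desired bound is Lemma \ref{lem:stalk}(2). If $p>q$, we use that $\IH_x^m$ has weights $\le p+q-1$:
\[\dim L_x\le\dim\gr^p_F\IH^m_x=\sum_{a<q}h^{p,a}=\sum_{a<q}h^{a,p}\le\codim F^q\IH^m_x.\]
We conclude by Lemma \ref{lem:stalk}(1).
\end{proof}

\section{Quotients of isolated hypersurface singularities}\label{sec:isolated}

We perturb the cone over a Fermat hypersurface so that a class in the cohomology of its link no longer lifts to a resolution. We then remove the unwanted cohomology by dividing by a finite group.

\subsection{Du Bois complexes of ordinary singularities}
Let $N=n+1\ge3$ and $d\ge2$, and let
\[P=P_0+g,\qquad P_0=x_1^d+\dots+x_N^d,\]
where $g$ is homogeneous of degree $d+e$ with $e>0$. Let $U\subset\bA^N$ be an affine neighborhood of the origin containing no other critical point of $P$. The hypersurface $W=\{P=0\}\subset U$ is normal.

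We give $x_i$ and $dx_i$ order $1$. Let $Q=\Omega^N_U/dP\wedge\Omega_U^{N-1}$, and let $Q_{\ge t}\subset Q$ be the image of the forms of order $\geq t$. Set
\[J_s=Q_{\ge sd}\cdot P^{-s},\qquad J_s^+=Q_{\ge sd+1}\cdot P^{-s},\]
where the symbol $P^{-s}$ serves to keep track of group actions. Define $\theta\colon J_s\to J_{s+1}$ by $\eta\cdot P^{-s}\mapsto P\eta\cdot P^{-s-1}$.

\begin{proposition}\label{prop:koszul}
The associated graded space of $Q$ has the basis
\[\omega_u=x_1^{u_1-1}\cdots x_N^{u_N-1}\,dx_1\wedge\dots\wedge dx_N,\qquad u\in\{1,\dots,d-1\}^N,\]
where $\omega_u$ has order $|u|=\sum u_i$. For $0\le a<n$, $s=n-a$ and $b>0$, we have
\[\cH^b\RB^a_W\cong H^b\big[J_s\xto{\theta}J_{s+1}\big],\qquad\cH^b\DB^a_W\cong H^b\big[J^+_s\xto{\theta}J^+_{s+1}\big],\]
with both complexes placed in degrees $s-1$ and $s$. The map $\psi^{a,b}$ is induced by the inclusion. These isomorphisms are equivariant for linear automorphisms that preserve $U$ and multiply $P$ by a scalar.
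\end{proposition}

Koszul computations of this kind are classical; compare \cite{Ste97}. Since we need the equivariance and the map $\psi^{a,b}$, we give a proof in Appendix \ref{app}.

\subsection{The quotient construction}
Let $d$ be even and $1\le q\le n$, and put $p=n-q$. Choose $v\in\{1,\dots,d-1\}^N$ such that
\[v_1=v_2\text{ is odd},\qquad|v|=qd,\qquad e:=N(d-1)-(q+1)d>0.\]
Let $\tau=(d-1,\dots,d-1)$, and take the monomial $g=x^{\tau-v}$, which has degree $d+e$.

Let $G_0\subset\mathrm{GL}_N(\CC)$ be the finite group generated by
\[H=\{\zeta\in\mu_d^N\mid\zeta^v=1\}\quad\text{and}\quad\sigma\colon x\mapsto(x_2,-x_1,x_3,\dots,x_N).\]
It fixes $P_0$ and multiplies $g$ by scalars. Let $G\subset\CC^*\cdot G_0$ be the stabilizer of $g/P_0$. A scalar $\lambda$ multiplies $g/P_0$ by $\lambda^e$. Therefore $G$ is finite, it contains the scalars $\mu_e$, and $\CC^*\cdot G=\CC^*\cdot G_0$. The group $G$ acts on $P$ and on $P_0$ through the same character. We take $U$ to be $G$-stable and set
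\[X=W/G.\]
This is a normal variety of dimension $n$. By Lemma \ref{lem:quotient}, its sheaves $\cH^b\DB^a_X$ and $\cH^b\RB^a_X$ are obtained by taking $G$-invariants in Proposition \ref{prop:koszul}.

Let $\nu_s$ be the number of $u\in\{1,\dots,d-1\}^N$ such that $|u|=sd$ and $u\equiv iv\pmod d$ for some odd integer $i$.

\begin{lemma}\label{lem:invariants}
In this setting:
\begin{enumerate}
\item $\dim J_{q+1}^G=\nu_{q+1}+1$, and $\dim J^G_s=\nu_s$ for $s\ge q+2$;
\item the map $\theta\colon J^G_q\to J^G_{q+1}$ has rank one, so that $\cH^q\RB^p_X$ has length $\nu_{q+1}$;
\item $\cH^q\DB^p_X$ has length one, and $\psi^{p,q}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a representation of $G$, the space $J_s$ is isomorphic to the span of the elements $\omega_u/P_0^s$ with $|u|\ge sd$. Invariance under $\mu_e$ forces $|u|=sd+le$ for some $l\geq0$.

On the part with $l=0$ the scalars act trivially, so $G$ and $G_0$ have the same invariants there. The form $\omega_u$ is $H$-invariant if and only if $u\equiv iv\pmod d$ for some $i$. In that case $u_1=u_2$, and $\sigma^*\omega_u=(-1)^{u_1-1}\omega_u=(-1)^{i-1}\omega_u$. So this part contributes $\nu_s$ invariants. In particular, $\omega_v\cdot P^{-q}$ is invariant.

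The largest possible order is $|\tau|=(q+1)d+e$. Thus $l=0$ if $s\ge q+2$. If $s=q+1$, the only other candidate is $\omega_\tau\cdot P^{-q-1}=(g/P)\,\omega_v\cdot P^{-q}$, and it is invariant. This proves (1), and shows that $(J_{q+1}^+)^G$ is the line spanned by $\omega_\tau\cdot P^{-q-1}$.

By Euler's formula, $d\cdot P-\sum x_i\,\partial P/\partial x_i=-eg$. So $P$ acts on $Q$ as $-(e/d)g$, and it raises the order by at least $d+e$. Consequently
\[\theta(J_q)\subset\CC\,\omega_\tau\cdot P^{-q-1},\qquad\theta(J_q^+)=0,\qquad\theta(\omega_v\cdot P^{-q})=-\tfrac ed\,\omega_\tau\cdot P^{-q-1}\neq0.\]
This proves (2) and (3).
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $p\ge q$]
Let $N=p+q+1$ and $M=p-q+3$. Let $d\geq 4$ be the even number among $M$ and $M+1$, and put
\[v=\big(\underbrace{1,\dots,1}_{M-1},\ d-M+1,\ \underbrace{d/2,\dots,d/2}_{2q-2}\big).\]
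Then $|v|=qd$ and $e=pd-N\ge4p-(2p+1)>0$, so the construction applies. Property (2) is Lemma \ref{lem:invariants}(3).

Let $0<i<d$ be odd, and suppose that $u\in\{1,\dots,d-1\}^N$ is congruent to $iv$. Then
\[\frac{|u|}d=\begin{cases}q-1+i&\text{if $d=M$, or if $d=M+1$ and $2i<d$},\\ q-2+i&\text{if $d=M+1$ and $2i>d$}.\end{cases}\]
(The case $d=M+1=2i$ does not occur, since an entry of $iv$ is then divisible by $d$.) This number is at most $q+M-2=p+1$, so $\nu_s=0$ for $s\ge p+2$. As $i$ is odd, it equals $q+1$ only in the second case with $i=3$. That forces $d=4$ and $M=3$, which means $p=q$. So $\nu_{q+1}=0$ if $p>q$, and (3) follows from Lemma \ref{lem:invariants}(2).

It remains to check (1). For $a+b<p+q-1=n-1$, the vanishing is contained in Proposition \ref{prop:koszul}. For $a<q-1$, we have $s=n-a\ge p+2$, and so $J^G_s=J^G_{s+1}=0$ by Lemma \ref{lem:invariants}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:column}]
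Take $N=2k+2$, $d=10$ and $v=(5,\dots,5)$. Then $(p,q)=(k,k+1)$, $e=4N-10=8k-2$, and
\[P=x_1^{10}+\dots+x_N^{10}+(x_1\cdots x_N)^4.\]
Every odd multiple of $v$ is congruent to $v$, so $\nu_s=0$ for $s>q$. By Lemma \ref{lem:invariants}, the sheaf $\cH^{k+1}\DB^k_X$ has length one, $\dim J^G_{q+1}=1$, and $J^G_s=0$ for $s\ge q+2$. This gives the assertions about $\RB^a_X$ for $a\le k-1$.

For $a=k$ we must show that the rank one map $J_q^G\to J^G_{q+1}$ is bijective, that is, $\dim J^G_q=1$. The element $\sigma$ and the group $\{\zeta\in\mu_{10}^N\mid\zeta_1\cdots\zeta_N=1\}$ fix both $P_0$ and $g$, so they lie in $G$. Hence only $u=(c,\dots,c)$ with $c\in\{5,7,9\}$ can contribute to $J_q^G$. Invariance under $\mu_e$ requires $e\mid N(c-5)$. For $c\neq5$ this gives $e\mid4N$, and so $e\mid10$. That is impossible for $e=8k-2$.
\end{proof}

\section{Hypersurfaces singular along a cuspidal curve}\label{sec:cusp}

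For $p<q$, Theorem \ref{thm:length} shows that a variety as in Theorem \ref{thm:sharp} cannot have isolated singularities. We first construct examples with $p=0$, and then raise both $p$ and $q$ by suspension.

\subsection{Two lemmas on hypersurfaces}
The \emph{suspension} of a reduced hypersurface $B=\{P=0\}\subset\bA^N$ is the hypersurface $B'=\{P=yz\}\subset\bA^{N+2}$. The first lemma is a statement of Thom--Sebastiani type.

\begin{lemma}\label{lem:suspension}
For all $a$ and all $b\ge2$,
\[\Gamma(\cH^b\DB^a_{B'})\cong\Gamma(\cH^{b-1}\DB^{a-1}_B)\quad\text{and}\quad\Gamma(\cH^b\RB^a_{B'})\cong\Gamma(\cH^{b-1}\RB^{a-1}_B).\]
\end{lemma}

\begin{proof}
Consider the conic bundle
\[\rho\colon Z=\{y_1z_1=Py_0z_0\}\subset\bA^N\times\PP^1\times\PP^1\longrightarrow\bA^N.\]
The projection $\beta\colon Z\to Y=\bA^N\times\PP^1$ that forgets $z$ is an isomorphism outside $B\times\{y_1=0\}$, and the preimage of this set is $B\times\PP^1$. By Proposition \ref{prop:facts}(2), the cone of $\Omega^a_Y\to\bR\beta_*\DB^a_Z$ is isomorphic to the cone of $\DB^a_B\to\bR\beta_*\DB^a_{B\times\PP^1}$, which is $\DB_B^{a-1}[-1]$. The trace map of a resolution of $Z$ gives a left inverse to $\Omega^a_Y\to\bR\beta_*\DB^a_Z$. Therefore
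\[\bR\rho_*\DB^a_Z\cong\Omega^a_{\bA^N}\oplus\Omega^{a-1}_{\bA^N}[-1]\oplus\DB^{a-1}_B[-1].\]
We apply Grothendieck duality to this formula with $N+1-a$ in place of $a$. Since $\dim Z=N+1$ and $\dim B=N-1$, we get
\[\bR\rho_*\RB^a_Z\cong\Omega^a_{\bA^N}\oplus\Omega^{a-1}_{\bA^N}[-1]\oplus\RB^{a-1}_B[-1].\]

The affine variety $B'$ is the complement in $Z$ of $\Sigma=\{y_0=z_1=0\}\sqcup\{y_1=z_0=0\}$. This is an affine divisor contained in the smooth locus of $Z$. If $\mathcal K$ is $\DB^a_Z$ or $\RB^a_Z$, then $\mathcal K$ is a vector bundle near $\Sigma$, so $\HH^i_\Sigma(Z,\mathcal K)=0$ for $i\ne1$. Hence $\HH^b(Z,\mathcal K)\cong\HH^b(B',\mathcal K)$ for $b\ge2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:low}
Let $X\subset\bA^{n+1}$ be a reduced hypersurface whose singular locus $T$ has codimension $c$ in $X$. Then $\cH^b\RB^a_X=0$ whenever $b>0$ and $a+b\le c-2$.
\end{lemma}

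\begin{proof}
Let $u\colon U\to X$ be the inclusion of the smooth locus. The complex $\DB_X^{n-a}$ lies in degrees $\le a$ by Proposition \ref{prop:facts}(1). Since $X$ is Cohen--Macaulay, the local cohomology complex $\bR\underline\Gamma_T\omega_X$ lies in degrees $\ge c$. So
\[\bR\underline\Gamma_T\RB^a_X\cong\RHom(\DB_X^{n-a},\bR\underline\Gamma_T\omega_X)\]
lies in degrees $\ge c-a$. It follows that $\cH^b\RB_X^a$ injects into $R^bu_*\Omega^a_U$.

Wedging with the differential of the equation of $X$ gives a resolution of length $a$ by trivial bundles,
\[0\to\cO_U\to\Omega^1_{\bA^{n+1}}|_U\to\dots\to\Omega^a_{\bA^{n+1}}|_U\to\Omega^a_U\to0.\]
Since $R^iu_*\cO_U=0$ for $0<i\le c-2$, we get $R^bu_*\Omega_U^a=0$.
\end{proof}

\subsection{The examples}
Let $h=x_1^2-x_2^3$, let $C=\{h=0\}\subset\bA^2$ be the cuspidal cubic, and let $\tilde C$ be its normalization. For $r\ge1$, put
\[B_r=\{h^{r+1}+t_1^{r+1}+\dots+t_r^{r+1}=0\}\subset\bA^{r+2}.\]
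Its singular locus is $C\times\{0\}$, which we identify with $C$.

\begin{lemma}\label{lem:base}
We have $\cH^r\RB^0_{B_r}=0$ and $\cH^r\DB^0_{B_r}\neq0$.
\end{lemma}

\begin{proof}
Let $\tilde W$ be the blow-up of the cone $\{t_0^{r+1}+\dots+t_r^{r+1}=0\}$ at its vertex. It is smooth, and its exceptional divisor $E\subset\PP^r$ is the Fermat hypersurface of degree $r+1$. Set
\[\tilde B=\{t_0=h\}\subset\tilde W\times\bA^2.\]
The natural map $\pi\colon\tilde B\to B_r$ is proper and birational. It is an isomorphism outside $C$, and $\pi^{-1}(C)=E\times C$.

The divisor of $t_0$ on $\tilde W$ is reduced with normal crossings, and it has at most two branches at each point. So each singular point of $\tilde B$ is \'etale locally the product of an affine space with the compound Du Val singularity $\{w_1w_2=x_1^2-x_2^3\}$. Thus $\tilde B$ has rational singularities, and in particular it is Du Bois. It follows that $\RB^0_{B_r}\cong\bR\pi_*\cO_{\tilde B}$. Since the fibers of $\pi$ have dimension at most $r-1$, this gives $\cH^r\RB^0_{B_r}=0$.

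We have $\DB^0_C=\cO_{\tilde C}$ and $\DB^0_{E\times C}=\cO_{E\times\tilde C}$. So Proposition \ref{prop:facts}(2) gives an exact sequence
\[R^{r-1}\pi_*\cO_{\tilde B}\oplus\cH^{r-1}(\cO_{\tilde C})\to H^{r-1}(E,\cO_E)\otimes\cO_{\tilde C}\to\cH^r\DB^0_{B_r}.\]
The map from the first summand factors through $R^{r-1}\pi_*\cO_{E\times C}=H^{r-1}(E,\cO_E)\otimes\cO_C$. If $r\ge2$, the second summand is zero and $H^{r-1}(E,\cO_E)=\CC$. If $r=1$, then $E$ consists of two points and the second summand maps diagonally. In both cases the cokernel of the first arrow surjects onto $\cO_{\tilde C}/\cO_C\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $p<q$]
Let $X$ be the $p$-fold suspension of $B_{q-p}$. It is a hypersurface of dimension $p+q+1$ whose singular locus is $C$. This locus has codimension $p+q\ge2$, so $X$ is normal. Lemma \ref{lem:base} and $p$ applications of Lemma \ref{lem:suspension} give $\cH^q\RB_X^p=0$ and $\cH^q\DB^p_X\ne0$. This proves (2) and (3).

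For $a+b<p+q-1$, property (1) is Lemma \ref{lem:low}. Now let $a<p$. If $b\le a+1$, then $a+b\le2p-1<p+q-1$, and we are in the previous case. If $b\ge a+2$, then $a+1$ applications of Lemma \ref{lem:suspension} reduce us to a complex $\RB^{-1}$, which is zero.

The examples are now constructed for all $(p,q)$. The last assertion of the theorem follows from (1), (2) and Theorem \ref{thm:main}(1).
\end{proof}

\begin{remark}\label{rem:diagonal}
The surface $B_1$ is the union of two smooth surfaces $S_1$ and $S_2$ meeting along $C$. So there is an exact triangle
\[\DB^1_{B_1}\to\Omega^1_{S_1}\oplus\Omega^1_{S_2}\to\Omega^1_{\tilde C}\xto{+1}.\]
The second map is not surjective, so $\cH^1\DB^1_{B_1}\ne0$. Dualizing shows that $\RB^1_{B_1}$ is an extension of $\cO_{\tilde C}$ by $\Omega^1_{S_1}\oplus\Omega^1_{S_2}$, so $\cH^1\RB^1_{B_1}=0$. By Lemma \ref{lem:suspension}, for $p\ge2$ the variety constructed above for the pair $(p-1,p)$ also satisfies $\cH^p\RB^p_X=0$ and $\cH^p\DB^p_X\neq0$.

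Thus, for $p=q\ge2$, the set $T_{p-1,2p-1}$ in Corollary \ref{cor:main}(2) can be replaced neither by $T_{p-2,\infty}$ nor by $T_{p-1,2p-3}$. We have not determined, for any $p\geq1$, whether it can be replaced by $T_{p-1,2p-2}$. By Theorem \ref{thm:sharp}, this is not possible for the injectivity of $\psi^{p,p}$.
\end{remark}

\appendix
\section{Du Bois complexes of ordinary hypersurface singularities}\label{app}

We prove Proposition \ref{prop:koszul}.

\subsection{The filtered Koszul complex}
The differential of the complex $(\Omega_U^\bullet,dP\wedge)$ raises the order by at least $d$. The associated graded complex is the Koszul complex of the regular sequence $\partial P_0/\partial x_i$, so it is exact in degrees $<N$. Away from the origin, $(\Omega_U^\bullet,dP\wedge)$ is exact. Completing at the origin and approximating successively, we find that for every $t$ the complex
\begin{equation}\label{eq:koszul}
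\cdots\to(\Omega_U^{N-2})_{\ge t-2d}\to(\Omega_U^{N-1})_{\ge t-d}\to(\Omega_U^N)_{\ge t}\to Q_{\ge t}\to0
\end{equation}
is exact. In the same way, the associated graded space of $Q$ is $\Omega^N/dP_0\wedge\Omega^{N-1}$, which has the stated basis.

\subsection{Computation of $\RB^a_W$ and $\DB^a_W$}
Let $\pi\colon\tilde U\to U$ be the blow-up of the origin, with exceptional divisor $\Pi$. The strict transform $\tilde W$ of $W$ is smooth and meets $\Pi$ transversally along a divisor $E$. Thus $\tilde W\to W$ is a strong log resolution. In the standard charts one checks that
\[\pi^*W=\tilde W+d\Pi,\qquad\Omega^1_{\tilde U}(\log\Pi)=(\pi^*\Omega^1_U)(\Pi).\]

Fix $0\le a<n$ and put $s=n-a$. For $\epsilon\in\{0,1\}$, let $\mathcal B_\epsilon$ be the complex with terms
\[\mathcal B^l_\epsilon=\Omega_{\tilde U}^{a+1+l}(\log\Pi)\big((l+\epsilon)\tilde W\big),\qquad0\le l\le s,\]
and differential $\frac{dP}P\wedge$. The form $dP/P$ defines a nowhere vanishing section of $\Omega^1_{\tilde U}(\log\Pi)(\tilde W)|_{\tilde W}$, namely the one given by the conormal sequence. The quotient $\mathcal B_1/\mathcal B_0$ is a truncation of the exact Koszul complex of this section. It is therefore a right resolution of $\Omega^a_{\tilde W}(\log E)$.

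We have
\[\mathcal B^l_\epsilon=P^{-l-\epsilon}(\pi^*\Omega_U^{a+1+l})(c\Pi),\qquad c=a+1+l-(l+\epsilon)d\le N-1.\]
For $c\le N-1$, the sheaf $\cO(c\Pi)$ has no higher direct images. Its direct image is the ideal of functions of order $\ge-c$. So $\bR\pi_*\mathcal B_\epsilon$ is the complex with terms $(\Omega_U^{a+1+l})_{\ge(l+\epsilon)d}\cdot P^{-l-\epsilon}$. By \eqref{eq:koszul}, its cohomology vanishes in degrees $0<l<s$ and equals $J_{s+\epsilon}$ in degree $s$. The inclusion $\mathcal B_0\subset\mathcal B_1$ induces $\theta$. The long exact sequence now gives
\[R^b\pi_*\Omega^a_{\tilde W}(\log E)\cong H^b\big[J_s\xto{\theta}J_{s+1}\big]\quad\text{for }b>0,\]
with $J_s$ in degree $s-1$.

Twisting both complexes by $\cO(-\Pi)$ raises all bounds on the order by one. This gives the same formula for $\Omega^a_{\tilde W}(\log E)(-E)$, with $J^+$ in place of $J$, compatibly with the inclusions. We conclude by Proposition \ref{prop:facts}(3) and (4). The whole construction is equivariant, because $dP/P$ is invariant. \qed

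\begin{thebibliography}{DOR25}

\bibitem[Bur26]{Bur26} A. Burke, \emph{Local cohomological defect and a conjecture of Musta\c t\u a--Popa}, arXiv:2602.05197.

\bibitem[CDO26]{CDO26} Q. Chen, B. Dirks and S. Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[DOR25]{DOR25} B. Dirks, S. Olano and D. Raychaudhury, \emph{A Hodge theoretic generalization of $\QQ$-homology manifolds I: general case}, arXiv:2501.14065.

\bibitem[DB81]{DB81} Ph. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981).

\bibitem[FL24a]{FL24a} R. Friedman and R. Laza, \emph{Higher Du Bois and higher rational singularities}, Duke Math. J. \textbf{173} (2024).

\bibitem[FL24b]{FL24b} R. Friedman and R. Laza, \emph{The higher Du Bois and higher rational properties for isolated singularities}, J. Algebraic Geom. \textbf{33} (2024).

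\bibitem[GNPP]{GNPP} F. Guill\'en, V. Navarro Aznar, P. Pascual Gainza and F. Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.

\bibitem[HJ14]{HJ14} A. Huber and C. J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014).

\bibitem[KS21]{KS21} S. Kebekus and C. Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[Kov99]{Kov99} S. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999).

\bibitem[Kov25]{Kov25} S. Kov\'acs, \emph{Complexes of differential forms and singularities: the injectivity theorem}, arXiv:2505.09912.

\bibitem[MP25]{MP25} M. Musta\c t\u a and M. Popa, \emph{On $k$-rational and $k$-Du Bois local complete intersections}, Algebr. Geom. \textbf{12} (2025).

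\bibitem[PP24]{PP24} S. G. Park and M. Popa, \emph{Hodge symmetry and Lefschetz theorems for singular varieties}, arXiv:2410.15638.

\bibitem[PSV26]{PSV26} M. Popa, W. Shen and A. D. Vo, \emph{Injectivity and vanishing for the Du Bois complexes of isolated singularities}, Algebra Number Theory \textbf{20} (2026).

\bibitem[Sai88]{Sai88} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988).

\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Sai00]{Sai00} M. Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000).

\bibitem[SVV23]{SVV23} W. Shen, S. Venkatesh and A. D. Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

\bibitem[Ste85]{Ste85} J. Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985).

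\bibitem[Ste97]{Ste97} J. Steenbrink, \emph{Du Bois invariants of isolated complete intersection singularities}, Ann. Inst. Fourier \textbf{47} (1997).

\end{thebibliography}

\end{document}
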